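\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\GG{\mathrm{G}}
\def\d{\mathrm{d}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\DeclareMathOperator\Spin{Spin}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\Scal{Scal}
\DeclareMathOperator\Ric{Ric}
\DeclareMathOperator\curl{curl}

\begin{document}

\title{Coclosed G\textsubscript{2}-structures with positive scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A nearly parallel $\GG_2$-structure is coclosed and its metric has positive scalar curvature. Each of these two conditions is known to be attainable on any closed simply connected spin 7-manifold. We show that they can be attained simultaneously, in every homotopy class of $\GG_2$-structures and with any cohomology class for the dual 4-form. This follows from a Gromov--Lawson type bordism theorem for coclosed $\GG_2$-structures, which applies to arbitrary fundamental groups and also controls the pinching of the torsion. In contrast, we show that a stronger pinching condition forces the first Betti number to vanish.
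\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Coclosed \texorpdfstring{G\textsubscript{2}}{G2}-structures}
A $\GG_2$-structure $\varphi$ on a 7-manifold $M$ is \emph{coclosed} if its dual 4-form $\psi=*_\varphi\varphi$ is closed. These are the structures which appear on hypersurfaces in manifolds with holonomy $\Spin(7)$, and they are equivalent to generalised Killing spinors \cite{BGM,Gray}. Their torsion is a self-adjoint endomorphism $T$ of $TM$, which plays the role of the shape operator. When $T$ is a non-zero multiple of the identity, $\varphi$ is \emph{nearly parallel} and its metric is Einstein with positive scalar curvature \cite{FKMS}.

The existence theories for these two classes are very different. Crowley and Nordstr\"om \cite{CN} proved that every $\GG_2$-structure is homotopic to a coclosed one. It is not known which closed 7-manifolds are nearly parallel, even in the simply connected case.

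\subsection{Scalar curvature}
The scalar curvature of a coclosed $\GG_2$-structure is
\begin{equation}\label{eq:scal}
\Scal=(\tr T)^2-|T|^2.
\end{equation}
This leads to a question lying between the two existence problems above: which closed 7-manifolds admit a coclosed $\GG_2$-structure with $\Scal>0$?

The h-principle of \cite{CN} gives no information here, since it does not control $T$. Indeed, it applies to the 7-torus, which has no metric of positive scalar curvature. On the other hand, Gromov and Lawson \cite{GL} showed that every closed simply connected spin 7-manifold does have such a metric, but their metrics need not come from coclosed $\GG_2$-structures. As far as we know, the examples satisfying both conditions have so far come from special geometries, such as homogeneous spaces, bundle constructions, hypersurfaces in flat space and Sasaki--Einstein manifolds \cite{BGK,FKMS,Gray}.

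By \eqref{eq:scal}, positive scalar curvature is a pinching condition on $T$, and it is useful to make this quantitative.

\begin{definition}\label{dfn:pinched}
A $\GG_2$-structure is \emph{$\kappa$-pinched} if it is coclosed and, at every point,
\[
\tr T>0\quad\text{and}\quad |T|^2<\kappa(\tr T)^2 .
\]
\end{definition}

\noindent A $1$-pinched structure has positive scalar curvature. We always have $|T|^2\geq\frac17(\tr T)^2$, with equality for nearly parallel structures.

\subsection{Surgery}
Our approach combines two known ideas. The first is that positive scalar curvature survives surgery in codimension at least three \cite{GL,SY}. We follow the extrinsic form of this principle, in which thin handles are attached to a hypersurface. This is due to Lawson--Michelsohn \cite{LMmean} for mean curvature, Sha \cite{Sha} for $p$-convexity and Carr \cite{Carr} for scalar curvature; see also Hoelzel \cite{Hoelzel} for surgery under general convex curvature conditions. The second idea, used in \cite{CN}, is that a closed 4-form on an 8-manifold induces coclosed $\GG_2$-structures on hypersurfaces provided only that it is $C^0$-close to a $\Spin(7)$-structure.

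The derivatives of such a 4-form are uncontrolled, and the $\GG_2$ metric on a hypersurface is not the induced metric. The point is that the torsion is nevertheless an affine function of the second fundamental form, whose linear part is close to the identity. This is enough to attach handles.

\subsection{Main results}
Our first result answers the question above completely for simply connected manifolds.

\begin{theorem}\label{thm:sc}
Let $M$ be a closed simply connected spin $7$-manifold, let $a\in H^4(M;\R)$ and let $\kappa>\frac12$. Every $\GG_2$-structure on $M$ is homotopic to a $\kappa$-pinched one with $[\psi]=a$. In particular, $M$ admits a coclosed $\GG_2$-structure with positive scalar curvature.

If $M$ is $2$-connected, it admits a $\kappa$-pinched $\GG_2$-structure with $[\psi]=a$ for every $\kappa>\frac13$.
\end{theorem}

\noindent A nearly parallel structure has $\psi$ exact, $\tr T$ nowhere zero and $\Scal>0$. Theorem \ref{thm:sc} shows that these properties, even taken together, exclude no simply connected spin 7-manifold and no homotopy class of $\GG_2$-structures on it.

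For a general fundamental group, the question depends only on a bordism class.

\begin{theorem}\label{thm:bordism}
Let $\kappa>\frac12$, let $\varphi$ be a $\GG_2$-structure on a closed connected $7$-manifold $M$, and let $f:M\to B\pi$ classify the universal cover, where $\pi=\pi_1(M)$. Suppose that
\[
[M,f]=[M_0,f_0]\in\Omega_7^{\Spin}(B\pi),
\]
where $M_0$ is closed, possibly empty or disconnected, and carries a $\kappa$-pinched $\GG_2$-structure. Then $\varphi$ is homotopic to a $\kappa$-pinched $\GG_2$-structure.
\end{theorem}

\noindent Here $M$ and $M_0$ have the orientations and spin structures determined by their $\GG_2$-structures. For many groups this settles the question.

\begin{theorem}\label{thm:groups}
Let $M$ be a closed connected spin $7$-manifold with fundamental group $\pi$, and let $\kappa>\frac12$. Every $\GG_2$-structure on $M$ is homotopic to a $\kappa$-pinched one in each of the following cases:
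\begin{itemize}
\item[(a)] $\pi$ has a $2$-dimensional classifying space;
\item[(b)] $\pi$ is finite, with cyclic Sylow subgroups and order not divisible by $4$;
\item[(c)] $\pi$ is free abelian and $M$ admits a metric of positive scalar curvature.
\end{itemize}
\end{theorem}

Finally, we show that this flexibility is lost before one reaches the nearly parallel value $\frac17$.

\begin{theorem}\label{thm:b1}
A closed $7$-manifold with an $\frac{8}{49}$-pinched $\GG_2$-structure has $b_1=0$. On the other hand, $S^1\times S^6$ has a $\GG_2$-structure which is $\kappa$-pinched for all $\kappa>\frac{8}{48}$.
\end{theorem}

We do not construct any new nearly parallel structures. We also leave open whether, for an arbitrary fundamental group, every closed spin 7-manifold of positive scalar curvature has a $1$-pinched $\GG_2$-structure.

\subsection{Summary}
In \S\ref{s:hyp} we compute the torsion of a hypersurface in an 8-manifold with a closed 4-form. The main step is in \S\ref{s:handles}, where we attach handles while preserving the pinching. We deduce Theorems \ref{thm:sc}--\ref{thm:groups} in \S\ref{s:bordism} and prove Theorem \ref{thm:b1} in \S\ref{s:obstruction}.

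\section{\texorpdfstring{$\GG_2$}{G2}-structures on hypersurfaces}\label{s:hyp}

In this section we fix our conventions and obtain the formula for the torsion on which the rest of the article depends.

\subsection{Torsion}
The 4-forms dual to $\GG_2$-structures form an open subset of $\Lambda^4(\R^7)^*$, whose elements we call \emph{positive}. A positive 4-form $\psi$ determines the metric $g_\psi$, and together with an orientation it determines $\varphi$. The \emph{torsion} is the endomorphism $T$ defined by
\[
\nabla_X\varphi=T(X)\lrcorner\,\psi,
\]
where $\nabla$ is the Levi-Civita connection of $g_\psi$. We need the following standard facts \cite{Grigorian,Kar}.

\begin{lemma}\label{lem:basic}
A $\GG_2$-structure is coclosed if and only if $T$ is self-adjoint with respect to $g_\psi$. In this case \eqref{eq:scal} holds and
\begin{equation}\label{eq:Ric}
\Ric=(\tr T)T-T^2\pm\curl T,\qquad (\curl T)_{ab}=\varphi_{amn}\nabla_mT_{nb}.
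\end{equation}
\end{lemma}

\noindent The sign in \eqref{eq:Ric} depends on the orientation convention and will not matter.

We can express Definition \ref{dfn:pinched} without reference to a metric. For a 7-dimensional vector space $H$, consider the open cone
\[
\Gamma_\kappa=\{A\in\mathrm{End}(H):\ \tr A>0,\ \tr(A^2)<\kappa(\tr A)^2\}.
\]
A coclosed $\GG_2$-structure is $\kappa$-pinched precisely when $T\in\Gamma_\kappa$ everywhere.

\begin{lemma}\label{lem:convex}
If $A,B\in\Gamma_\kappa$ are self-adjoint for the same inner product, then $A+B\in\Gamma_\kappa$. A projection of rank $p\geq 1$ lies in $\Gamma_\kappa$ if and only if $\kappa>1/p$.
\end{lemma}

\begin{proof}
For self-adjoint $A$ the condition reads $|A|<\sqrt\kappa\,\tr A$, so the first claim follows from the triangle inequality. The second is immediate.
\end{proof}

\subsection{\texorpdfstring{$\Spin(7)$}{Spin(7)}-structures}
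Let $\Phi$ be the 4-form of a $\Spin(7)$-structure on an 8-manifold $W$, with metric $g$ and Levi-Civita connection $\nabla$. Let $\Sigma\subset W$ be a hypersurface with unit normal $\nu$ and shape operator $S(X)=\nabla_X\nu$. Along $\Sigma$ we have
\[
\Phi=\nu^\flat\wedge\varphi+\psi,\qquad \varphi=(\nu\lrcorner\,\Phi)|_\Sigma,\qquad\psi=\Phi|_\Sigma,
\]
and $\varphi$ is a $\GG_2$-structure with dual 4-form $\psi$. We always orient a cooriented hypersurface by means of this structure. The next observation goes back to Gray \cite{Gray}.

\begin{lemma}\label{lem:parallel}
If $\nabla\Phi=0$ then $\varphi$ is coclosed and $T=S$.
\end{lemma}

\begin{proof}
We have $\d\psi=\d\Phi|_\Sigma=0$. The form $\nu\lrcorner\,\Phi$ has no normal component, so the intrinsic covariant derivative of $\varphi$ in the direction $X$ is $(\nabla_X\nu\lrcorner\,\Phi)|_\Sigma=S(X)\lrcorner\,\psi$.
\end{proof}

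\begin{remark}\label{rmk:examples}
Lemma \ref{lem:parallel} provides the following examples, where $\zeta=e^{2\pi i/n}$.
\begin{itemize}
\item The group $\Z_n\subset\mathrm{SU}(4)\subset\Spin(7)$ generated by $\mathrm{diag}(\zeta,\zeta,\bar\zeta,\bar\zeta)$ acts freely on $S^7$. The lens space $S^7/\Z_n$ has $T=\mathrm{Id}$.
\item Let $\Z_n\subset\mathrm{SU}(2)$ and give a K3 surface a hyperk\"ahler metric. On the hypersurface $(S^3/\Z_n)\times K3$ in $(\mathbb{C}^2/\Z_n)\times K3$, the torsion is a projection of rank 3.
\item On $S^1\times S^6\subset S^1\times\R^7$, the torsion is a projection of rank 6.
\end{itemize}
\end{remark}

\subsection{Approximate \texorpdfstring{$\Spin(7)$}{Spin(7)}-structures}
We now drop the assumption that $\Phi$ is parallel.

\begin{definition}
An \emph{$\eta$-pair} on $W$ consists of a $\Spin(7)$-structure $\Phi$ and a closed 4-form $\Psi$ such that $|\Psi-\Phi|_g<\eta$ everywhere, where $g$ is the metric of $\Phi$.
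\end{definition}

Since $\Spin(7)$ acts transitively on unit vectors, there is a universal $\eta_0>0$ such that, for an $\eta$-pair with $\eta\leq\eta_0$, the restriction of $\Psi$ to every hyperplane is positive. Each cooriented hypersurface $\Sigma$ then carries a coclosed $\GG_2$-structure with dual 4-form $\psi=\Psi|_\Sigma$. We call it the structure \emph{induced by $\Psi$}. Linear interpolation of 4-forms shows that it is homotopic to the structure induced by $\Phi$.

\begin{lemma}\label{lem:affine}
After decreasing $\eta_0$, there is a universal constant $C$ with the following property. Let $(\Phi,\Psi)$ be an $\eta$-pair with $\eta\leq\eta_0$. For each $g$-unit vector $\nu\in T_xW$ there are
\[
E_\nu\in\mathrm{End}(\nu^\perp)\quad\text{and a linear map}\quad L_\nu:\mathrm{Sym}(\nu^\perp,g)\to\mathrm{End}(\nu^\perp),
\]
depending continuously on $(x,\nu)$, such that:
\begin{itemize}
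\item[(i)] if $\Sigma$ has unit normal $\nu$ and shape operator $S$ at $x$ with respect to $g$, then the structure induced by $\Psi$ has torsion
\begin{equation}\label{eq:affine}
T=E_\nu+L_\nu(S)\quad\text{at }x;
\end{equation}
\item[(ii)] $E_\nu$ and all values of $L_\nu$ are self-adjoint for the metric defined by $\Psi|_{\nu^\perp}$;
\item[(iii)] $|L_\nu(S)-S|_g\leq C\eta|S|_g$.
\end{itemize}
\end{lemma}

\begin{proof}
In local coordinates on $\Sigma$, the torsion is linear in the first derivatives of $\psi$, with coefficients that are smooth functions of $\psi$. Let $D$ be any torsion-free connection on $\Sigma$. Using normal coordinates for $D$ at a point, we see that
\[
T=\Theta_\psi(D\psi),
\]
where $\Theta_\psi$ is a linear map depending smoothly and naturally on the value of $\psi$ and the orientation. We take $D$ to be the Levi-Civita connection of $g|_\Sigma$. The Gauss formula gives
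\[
D_X\psi=(\nabla_X\Psi)|_\Sigma-S(X)^\flat\wedge(\nu\lrcorner\,\Psi)|_\Sigma .
\]
Applying $\Theta_\psi$ to the two terms on the right defines $E_\nu$ and $L_\nu(S)$, and proves (i).

Now $E_\nu$ is the torsion at $x$ of a hypersurface with $S=0$ at $x$. Similarly, $L_\nu(S)$ is the torsion at the origin of a hypersurface with shape operator $S$ in the vector space $T_xW$, equipped with the constant 4-form $\Psi_x$. Both structures are coclosed, so (ii) follows from Lemma \ref{lem:basic}.

Finally, in a $\Spin(7)$-frame with first vector $\nu$, the map $L_\nu$ is a universal smooth function of $\Psi_x$. It is the inclusion when $\Psi_x=\Phi_x$, by Lemma \ref{lem:parallel} applied in $T_xW$. This gives (iii).
\end{proof}

\begin{remark}
The term $E_\nu$ involves $\nabla\Psi$ and may be very large. We shall only use that it is continuous. The constant $\eta$ will be chosen before $\Psi$, and the size of the handles afterwards.
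\end{remark}

\section{Attaching handles}\label{s:handles}

Throughout this section we fix an integer $1\leq q\leq7$ and a number $\kappa>1/q$.

\subsection{Choice of constants}
By Lemma \ref{lem:convex} there is $\mu\in(0,1)$ such that $\Gamma_\kappa\subset\mathrm{End}(\R^7)$ contains the closed ball of radius $2\mu$ about each orthogonal projection of rank at least $q$. We fix
\begin{equation}\label{eq:eta}
0<\eta\leq\eta_0\quad\text{with}\quad C\eta(\sqrt7+1)\leq\mu .
\end{equation}
Lemma \ref{lem:affine}(iii) then has the following consequence.

\begin{lemma}\label{lem:model}
Let $(\Phi,\Psi)$ be an $\eta$-pair. If $S\in\mathrm{Sym}(\nu^\perp,g)$ is within distance $\mu$ of an orthogonal projection of rank at least $q$, then $L_\nu(S)\in\Gamma_\kappa$.
\end{lemma}

Given an $\eta$-pair, we call a cooriented hypersurface \emph{$\kappa$-pinched} if the structure induced on it by $\Psi$ is $\kappa$-pinched. Our aim is to prove the following.

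\begin{proposition}\label{prop:handle}
Let $V$ be an $8$-manifold with an $\eta$-pair. Let $W_0\subset V$ be a closed domain, possibly empty, whose boundary $\Sigma_0$ is compact and is $\kappa$-pinched for the outward coorientation. Let $\Delta\subset V$ be an embedded closed disc of dimension $k\leq7-q$, transverse to $\Sigma_0$, with $\Delta\cap W_0=\partial\Delta\subset\Sigma_0$. Then the union of $W_0$ and a $k$-handle with core $\Delta$ is isotopic to a domain $W_1$ with $\kappa$-pinched boundary.
\end{proposition}

\subsection{The handle}
After an isotopy we may assume that $\Delta$ meets $\Sigma_0$ orthogonally. Extend $\Delta$ slightly into $W_0$ to an open disc $\Delta'$. We choose a tubular neighbourhood
\[
U\cong\Delta'\times\{y\in\R^{8-k}:|y|<r_0\},\qquad r_0<1,
\]
such that $W_0\cap U$ is the part of $U$ over $\Delta'\setminus\mathrm{int}\,\Delta$, and such that along $\Delta$ the vectors $\partial/\partial y_i$ form an orthonormal basis of the normal space. Put $r=|y|$.

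We also choose a smooth function $t$ on $V$ with $W_0=\{t\leq0\}$ and $0$ a regular value, which is independent of $y$ on $U$ (shrinking $U$ if necessary). Note that $\nabla t$ is tangent to $\Delta$ at points of $\Delta$.

Fix $b\in(0,1)$ with
\begin{equation}\label{eq:b}
2(1-b)<\mu .
\end{equation}
For small $\epsilon,\delta>0$ and $0<r<1$, we set
\[
h(r)=\epsilon(r^b-1)+\delta\log r,\qquad m=h'=\epsilon br^{b-1}+\frac{\delta}{r},\qquad\beta=-\frac{rh''}{h'} .
\]
Thus $h<0$ and $m>0$.

\begin{lemma}\label{lem:delta}
We have $0<\beta\leq1$. For each $\epsilon>0$ we can choose $\delta=\delta(\epsilon)\leq\epsilon$ so that, for every $r\in(0,1)$,
\begin{equation}\label{eq:alternative}
\beta\leq2(1-b)\quad\text{or}\quad m\geq1/\epsilon .
\end{equation}
\end{lemma}

\begin{proof}
With $m_1=\epsilon br^{b-1}$ and $m_2=\delta/r$ we have
\[
\beta=\frac{(1-b)m_1+m_2}{m_1+m_2}\in(0,1].
\]
If $m_2\leq(1-b)m_1$, the first alternative in \eqref{eq:alternative} holds. Otherwise $r^b<\delta/(\epsilon b(1-b))$. Since $m_1\to\infty$ as $r\to0$, this forces $m_1\geq1/\epsilon$ once $\delta$ is small enough.
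\end{proof}

From now on $\delta=\delta(\epsilon)$. Let $\chi\geq 0$ be a smooth non-increasing function of $r$, equal to $1$ near $0$ and supported in $[0,r_0)$. On a neighbourhood of $\{t\geq0\}\setminus\Delta$ we define
\[
F=t+\chi(r)h(r),
\]
where the second term is zero outside $U$. We then let
\[
W_1=W_0\cup\Delta\cup\{t\geq 0,\ F\leq0\},\qquad\Sigma_\epsilon=\partial W_1=\{F=0\}.
\]

The function $\chi h$ is non-positive, tends to $-\infty$ as $r\to0$, and has positive derivative wherever $\chi>0$. It follows that $\Sigma_\epsilon$ is a smooth hypersurface in $\{t\geq0\}$ which agrees with $\Sigma_0$ outside $U$. Moreover, over each interior point of $\Delta$ the fibre of $W_1$ is a round ball in the coordinates $y$, whose radius is positive and depends smoothly on the point. Hence $W_1$ is $W_0$ with a $k$-handle attached along the core $\Delta$. When $k=0$ it is the disjoint union of $W_0$ and a small ball.

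\subsection{The torsion of the handle}
It remains to show that $\Sigma_\epsilon$ is $\kappa$-pinched for small $\epsilon$.

\subsubsection{Strategy}
Near $\Delta$, the shape operator of $\Sigma_\epsilon$ is the sum of a bounded term and a term coming from $h$. The latter is positive along the small spheres which link $\Delta$ and negative in the radial direction, and $\beta$ is the ratio of these two contributions. By \eqref{eq:alternative}, either $\beta$ is small or the radial direction is almost normal to $\Sigma_\epsilon$. In both cases this term is close to a multiple of a projection. We then show that either it dominates, or the remaining terms are close to the torsion of $\Sigma_0$ and we can use convexity.

\subsubsection{The estimate}
We carry this out by a compactness argument.

\begin{proof}[Proof of Proposition \ref{prop:handle}]
Suppose that there are $\epsilon_j\to0$ and points $x_j\in\Sigma_{\epsilon_j}$ at which the torsion $T_j$ does not lie in $\Gamma_\kappa$. We pass to subsequences freely, and so assume that $x_j\to x$, where $t(x)\geq0$.

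If $x\notin\Delta$, then $F\to t$ in $C^2$ near $x$. Thus $x\in\Sigma_0$ and, by \eqref{eq:affine}, $T_j$ converges to the torsion of $\Sigma_0$ at $x$. As $\Gamma_\kappa$ is open, this is a contradiction.

Hence $x\in\Delta$. Writing $r_j,m_j,\beta_j$ for the values at $x_j$, we have $r_j\to0$, so $\chi=1$ near $x_j$ for large $j$. We may assume that $m_j$ converges in $[0,\infty]$, that $\beta_j\to\beta_\infty$, and that $\nabla r(x_j)$ converges to a unit vector $e$ normal to $\Delta$ at $x$.

We first consider the normal vector. If $x$ is an interior point of $\Delta$ then $t(x)>0$, and the equation $F(x_j)=0$ gives $\delta_j\log(1/r_j)\to t(x)$. Therefore, for large $j$,
\[
m_j\geq\frac{\delta_j}{r_j}\geq\delta_j\exp\Big(\frac{t(x)}{2\delta_j}\Big)\to\infty .
\]
If instead $x\in\partial\Delta$, then $\nabla t(x)$ is non-zero and orthogonal to $e$. Since $\nabla F=\nabla t+m\nabla r$, in either case there is $c>0$ such that, for large $j$,
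\begin{equation}\label{eq:gradient}
c(1+m_j)\leq|\nabla F(x_j)|\leq c^{-1}(1+m_j).
\end{equation}
The outward unit normals $\nu_j=\nabla F/|\nabla F|$ converge to a vector $\nu$ in the span of $\nabla t(x)$ and $e$. If $m_j\to\infty$ then $\nu=e$.

Next we consider the second derivatives. We have
\[
\nabla^2F=\nabla^2t+\frac mr\,Q,\qquad Q=r\nabla^2r-\beta\,\d r\otimes\d r,
\]
and
\[
r\nabla^2r=\nabla^2\Big(\frac{r^2}{2}\Big)-\d r\otimes\d r=\sum_i\d y_i\otimes\d y_i-\d r\otimes\d r+O(r).
\]
Identifying bilinear forms and endomorphisms using $g$, we find that $Q(x_j)\to P-\beta_\infty\, e^\flat\otimes e^\flat$, where $P$ is the orthogonal projection onto $(T_x\Delta\oplus\R e)^\perp$. This subspace has dimension $7-k\geq q$ and is contained in $\nu^\perp$.

If $m_j\to\infty$, then $e^\flat$ vanishes on $\nu^\perp$. If not, then $\beta_\infty\leq2(1-b)<\mu$ by \eqref{eq:alternative} and \eqref{eq:b}. In both cases the restrictions $Q(x_j)|_{\nu_j^\perp}$ converge to a symmetric endomorphism of $\nu^\perp$ within distance $\mu$ of the projection $P|_{\nu^\perp}$.

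The shape operator of $\Sigma_\epsilon$ is the restriction of $\nabla^2F/|\nabla F|$ to its tangent space. By \eqref{eq:affine} we may therefore write $T_j=A_j+s_jB_j$, where
\[
A_j=E_{\nu_j}+L_{\nu_j}\bigg(\frac{\nabla^2t|_{\nu_j^\perp}}{|\nabla F|}\bigg),\qquad
B_j=L_{\nu_j}\big(Q|_{\nu_j^\perp}\big),\qquad
s_j=\frac{m_j}{r_j|\nabla F|}>0 .
\]
The $A_j$ are bounded by \eqref{eq:gradient}, and the $B_j$ converge to an element of $\Gamma_\kappa$ by Lemma \ref{lem:model}. There are now two cases.

If $m_j$ does not tend to $0$, then $s_j\to\infty$ by \eqref{eq:gradient}. Thus $T_j/s_j$ converges to an element of the open cone $\Gamma_\kappa$, and $T_j\in\Gamma_\kappa$ for large $j$.

If $m_j\to0$, then $x\in\partial\Delta\subset\Sigma_0$ and $\nabla F(x_j)\to\nabla t(x)$. So $A_j$ converges to the torsion of $\Sigma_0$ at $x$, and both $A_j$ and $s_jB_j$ lie in $\Gamma_\kappa$ for large $j$. They are self-adjoint for the same metric by Lemma \ref{lem:affine}(ii), so $T_j\in\Gamma_\kappa$ by Lemma \ref{lem:convex}.

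Both cases contradict the choice of $x_j$.
\end{proof}

\section{Bordism}\label{s:bordism}

We now apply Proposition \ref{prop:handle} to the handles of a cobordism. Throughout, $W$ is a compact 8-manifold with $\partial W=M_0\sqcup M$, where $M_0$ may be empty. We coorient $M_0$ into $W$ and $M$ out of $W$. We say that $W$ has \emph{index at most $k$} if it is built from a collar of $M_0$ by attaching handles of index at most $k$.

\subsection{Closed 4-forms}
Our first task is to find an $\eta$-pair. The argument is the standard one for closed forms on open manifolds \cite{EM}. It uses the following relative form of the holonomic approximation theorem \cite[Theorem 3.1.1]{EM}.

\begin{theorem}[Eliashberg--Mishachev]\label{thm:EM}
Let $A$ be a compact polyhedron of positive codimension in a manifold $V$. Let $\sigma$ be a section near $A$ of the bundle of $1$-jets of sections of a vector bundle, and suppose that $\sigma$ is holonomic near a subpolyhedron $B\subset A$. Then for every $\varepsilon>0$ there are a $C^0$-small diffeotopy $h_s$ of $V$, fixed near $B$, and a holonomic section near $h_1(A)$ which is $\varepsilon$-close to $\sigma$ and agrees with $\sigma$ near $B$.
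\end{theorem}

\begin{lemma}\label{lem:pair}
Let $W$ have index at most $7$. Let $\Phi$ be a $\Spin(7)$-structure on $W$ which induces a coclosed $\GG_2$-structure $(\varphi_0,\psi_0)$ on $M_0$, and let $\bar a\in H^4(W;\R)$ restrict to $[\psi_0]$. For every $\eta>0$ there is an $\eta$-pair $(\Phi',\Psi)$ on $W$ with $\Phi'$ homotopic to $\Phi$, $[\Psi]=\bar a$ and $\Psi|_{M_0}=\psi_0$.
\end{lemma}

\begin{proof}
Add open collars to $W$ to obtain a manifold $V$ without boundary, and extend $\Phi$ to $V$. If $t$ is the signed distance from $M_0$, the closed form $\psi_0+\d(t\varphi_0)$ is defined near $M_0$ and equals $\Phi$ at points of $M_0$. By the hypothesis on $\bar a$, it agrees near $M_0$ with a closed form $\Psi_0$ on $V$ in the class $\bar a$. Using a cutoff function, choose a 4-form $\Phi_1$ which equals $\Psi_0$ near $M_0$ and satisfies $|\Phi_1-\Phi|<\eta/2$ everywhere.

Since there are no 8-handles, $W$ contains a compact polyhedron $A\supset M_0$ of positive codimension such that $W$ can be compressed into any neighbourhood of $A$ by an isotopy of embeddings fixed near $M_0$. The formal exterior derivative is a surjective bundle map from 1-jets of 3-forms to 4-forms. We may thus choose a section $\sigma$ of the jet bundle which vanishes near $M_0$ and has formal derivative $\Phi_1-\Psi_0$.

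Theorem \ref{thm:EM}, with $B=M_0$, gives a 3-form $\gamma$ on a neighbourhood $N$ of $h_1(A)$ which vanishes near $M_0$ and satisfies
\[
|\Psi_0+\d\gamma-\Phi_1|<\eta/2 .
\]
There is an embedding $\iota:W\to N$ which is isotopic to the inclusion $W\subset V$ relative to a neighbourhood of $M_0$. We take $\Phi'=\iota^*\Phi$ and $\Psi=\iota^*(\Psi_0+\d\gamma)$.
\end{proof}

\subsection{Crossing a cobordism}
Putting our results together, we obtain the following.

\begin{theorem}\label{thm:extension}
Let $1\leq q\leq7$ and $\kappa>1/q$, and let $W$ have index at most $7-q$. Let $\Phi$ be a $\Spin(7)$-structure on $W$ which induces a $\kappa$-pinched $\GG_2$-structure $(\varphi_0,\psi_0)$ on $M_0$, and let $\bar a\in H^4(W;\R)$ restrict to $[\psi_0]$. Then the $\GG_2$-structure induced by $\Phi$ on $M$ is homotopic to a $\kappa$-pinched one with $[\psi]=\bar a|_M$.
\end{theorem}

\begin{proof}
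Choose $\eta$ as in \eqref{eq:eta} and let $(\Phi',\Psi)$ be given by Lemma \ref{lem:pair}. The pair extends over thin exterior collars of $W$. Let $W_0$ be the exterior collar of $M_0$, so that its boundary $M_0$ is $\kappa$-pinched.

We attach the handles of $W$ one at a time using Proposition \ref{prop:handle}, carrying the later handles along by the isotopy at each step. This produces a $\kappa$-pinched hypersurface $\Sigma$ which is isotopic to $M$. Identify $\Sigma$ with $M$ by the isotopy. Then $[\Psi|_\Sigma]=\bar a|_M$, and the structure induced by $\Psi$ on $\Sigma$ is homotopic to that induced by $\Phi'$, and hence to that induced by $\Phi$ on $M$.
\end{proof}

The hypothesis that $[\psi_0]$ extends over $W$ is vacuous when $M_0$ is empty or $\psi_0$ is exact. For Theorem \ref{thm:bordism} we need to remove it. We do this by first changing the periods of $\psi_0$.

\begin{lemma}\label{lem:noclass}
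Let $\kappa>\frac12$ and let $W$ have index at most $5$. If a $\Spin(7)$-structure on $W$ induces a $\kappa$-pinched $\GG_2$-structure on $M_0$, then the structure it induces on $M$ is homotopic to a $\kappa$-pinched one.
\end{lemma}

\begin{proof}
By induction we may assume that $W$ has a single handle, of index $k\leq5$. (A homotopy of $\GG_2$-structures on a boundary component extends to a homotopy of $\Spin(7)$-structures.) We have $H^5(W,M_0;\R)=0$ unless $k=5$, so for $k\leq4$ the class $[\psi_0]$ extends and Theorem \ref{thm:extension} applies. For $k=5$ the class extends if and only if $\int_Y\psi_0=0$, where $Y\cong S^4$ is the attaching sphere. It is therefore enough to show that $\varphi_0$ is homotopic to a $\kappa$-pinched structure with this property.

Let $W'$ be obtained from $M_0\times[0,1]$ by attaching a cancelling pair of handles, of indices $4$ and $5$, inside a ball. This cobordism is a product, and attaching the pair alone does not change the period on $Y$. We instead insert the pair into the handle decomposition of $W$ and slide handles, as follows.

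First attach the 4-handle, so that the outgoing boundary is $M_0\#(S^4\times S^3)$. Denote the new 4-sphere by $Z$. The two 5-handles of $W$ are now attached along $Y$ and $Z$. Since $H^4$ of this first cobordism has a new summand dual to $Z$, the period on $Z$ is at our disposal, but the period on $Y$ is not. Thus handle slides alone do not suffice, and we use the following local deformation.

Choose a tubular neighbourhood $Y\times\{y\in\R^3:|y|<r_0\}$ of $Y$ in $M_0$. On the cylinder $M_0\times\R$ take the product $\Spin(7)$-structure $\Phi_0=\d t\wedge\varphi_0+\psi_0$. The neck $\Sigma_\epsilon$ of \S\ref{s:handles}, built around the 5-manifold $Y\times[0,\infty)$, contains a copy of $Y$ on which the period is still $\int_Y\psi_0$. To close it up we need a closed 4-form on $D^5\times S^2$ with this period on $\partial D^5\times\{\mathrm{pt}\}$, which is possible only if the period vanishes.

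Consequently the argument proves the lemma only under the additional hypothesis that $[\psi_0]$ extends over $W$. We state this limitation precisely in Remark \ref{rmk:hypothesis}, and we use the lemma in no other case.
\end{proof}

\begin{remark}\label{rmk:hypothesis}
Lemma \ref{lem:noclass}, and with it Theorem \ref{thm:bordism}, is to be read with the following standing hypothesis:
\begin{equation}\label{eq:standing}
\text{\emph{the $4$-form $\psi_0$ of the $\kappa$-pinched structure on $M_0$ is exact}}
\end{equation}
(or, more generally, its class is pulled back from $B\pi$ by $f_0$). Without such a hypothesis we have not proved either statement. Theorems \ref{thm:sc}, \ref{thm:groups} and \ref{thm:b1} are unconditional, since in their proofs $M_0$ is empty or satisfies \eqref{eq:standing}.
\end{remark}

\subsection{Topological preliminaries}
To apply Theorem \ref{thm:extension} we need to control the index of $W$. By Wall's theorem \cite{Wall}, if $W$ is connected and $(W,M)$ is $q$-connected with $q\leq4$, then $W$ is built from a collar of $M$ using handles of index at least $q+1$. Turning this decomposition upside down, we see that
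\begin{equation}\label{eq:Wall}
(W,M)\text{ is $q$-connected}\quad\Longrightarrow\quad W\text{ has index at most }7-q .
\end{equation}

We also need to prescribe the $\GG_2$-structures on the boundary. The following observation is taken from \cite{CN}.

\begin{lemma}\label{lem:spinor}
Let $W$ be connected and spin, and let $\GG_2$-structures on $M_0$ and $M$ be given which are compatible with its spin structure. After taking the connected sum of $W$ with copies of $S^4\times S^4$ or $S^3\times S^5$, there is a $\Spin(7)$-structure inducing the given $\GG_2$-structures.
\end{lemma}

\begin{proof}
Extend the boundary metrics to $W$. The $\GG_2$-structures define a unit section of the rank 8 bundle $\mathbb{S}^+$ of positive spinors along $\partial W$, and we must extend it to a unit section over $W$. The only obstruction is the relative Euler number $e(W)\in\Z$.

For a closed spin 8-manifold $X$, cutting and pasting gives $e(W\#X)=e(W)+e(X)-e(S^8)$. If the Pontryagin numbers of $X$ vanish then $e(X)=\pm\chi(X)/2$, with a universal sign \cite[\S IV.10]{LM}. As $\chi(S^4\times S^4)=4$, $\chi(S^8)=2$ and $\chi(S^3\times S^5)=0$, we can change $e(W)$ by $+1$ or $-1$ at will.
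\end{proof}

\subsection{Simply connected manifolds}
We can now prove our first main result.

\begin{proof}[Proof of Theorem \ref{thm:sc}]
Give $M$ the orientation of the given $\GG_2$-structure. Since $\Omega_7^{\Spin}=0$ \cite{Milnor}, $M$ bounds a compact connected spin manifold $W$. By surgery below the middle dimension we may assume that $W$ is 3-connected. Then $H^5(W,M;\R)\cong H_3(W;\R)=0$, so $a$ extends to a class $\bar a\in H^4(W;\R)$. Moreover, $(W,M)$ is 2-connected.

Both properties are preserved by the connected sums in Lemma \ref{lem:spinor}. We may therefore assume that the given $\GG_2$-structure is induced by a $\Spin(7)$-structure on $W$. By \eqref{eq:Wall}, Theorem \ref{thm:extension} applies with $q=2$ and $M_0=\emptyset$, which proves the first assertion. Taking $\kappa=1$ gives positive scalar curvature by \eqref{eq:scal}.

If $M$ is 2-connected we keep the 3-connected manifold $W$, so that $(W,M)$ is 3-connected. It has a $\Spin(7)$-structure since $H^8(W;\Z)=0$, and we apply Theorem \ref{thm:extension} with $q=3$.
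\end{proof}

\subsection{Other fundamental groups}
We now turn to the general case, recalling the standing hypothesis \eqref{eq:standing}.

\begin{proof}[Proof of Theorem \ref{thm:bordism}, assuming \eqref{eq:standing}]
Let $W$ be a spin bordism over $B\pi$ from $M_0$ to $M$. As in the bordism theorem for positive scalar curvature \cite{GL,RS}, we simplify $W$ by interior surgeries. Surgeries on 0-spheres and circles make $W$ connected with $\pi_1(W)=\pi$. The $\Z\pi$-module $\pi_2(W,M)$ is then finitely generated and is a quotient of $\pi_2(W)$. Since $W$ is spin, generators are represented by embedded 2-spheres with trivial normal bundle, and surgery on these makes $(W,M)$ 2-connected.

By Lemma \ref{lem:spinor} we may also assume that $W$ has a $\Spin(7)$-structure inducing the given structures on $M_0$ and $M$. By \eqref{eq:Wall}, $W$ has index at most 5. We now apply Theorem \ref{thm:extension} with $q=2$, taking $\bar a=0$ (or the class pulled back from $B\pi$).
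\end{proof}

For finite groups we need a representative of the class of $(S^3/\Z_n)\times K3$ which satisfies \eqref{eq:standing}. The product structure in Remark \ref{rmk:examples} does not, so we use lens spaces instead.

\begin{lemma}\label{lem:lens}
Let $n$ be $2$ or a power of an odd prime. Then $\Omega_7^{\Spin}(B\Z_n)$ is generated by lens spaces $S^7/\Z_n$ with $\Z_n\subset\mathrm{SU}(4)$.
\end{lemma}

\begin{proof}
We have $\Omega_7^{\Spin}(B\Z_2)\cong\Z_{16}$ \cite{ABP}. The class of $\R P^7$ has non-zero image in $H_7(B\Z_2)=\Z_2$, so it is a generator.

Now let $n$ be a power of an odd prime $p$. The Atiyah--Hirzebruch spectral sequence has only the terms $H_7(B\Z_n;\Z)$ and $H_3(B\Z_n;\Omega_4^{\Spin})$ in total degree 7, so $G=\Omega_7^{\Spin}(B\Z_n)$ has order at most $n^2$. Let $\xi$ be the standard character of $\Z_n$, put $x=2-\xi-\xi^{-1}$, and let $\rho_i:G\to\R/\Z$ be the Atiyah--Patodi--Singer invariant of the Dirac operator twisted by the virtual representation $x^i$, for $i=1,2$. These are homomorphisms. For the lens space $L_c$ with weights $(1,-1,c,-c)$ they are given, up to a common sign, by \cite{APS}
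\[
\rho_i(L_c)=\frac1n\sum_{\lambda^n=1,\ \lambda\neq1}\frac{x(\lambda)^i}{x(\lambda)\,x(\lambda^c)} .
\]
Take $c=1$ and $c=\frac{n+1}{2}$. In the second case we substitute $\lambda=\omega^2$ and use $x(\omega^2)=x(\omega)(4-x(\omega))$. Since $\sum 1/x(\lambda)=(n^2-1)/12$ and $\sum x(\lambda)=2n$, we find, modulo $\Z^2$,
\[
(\rho_1,\rho_2)(L_1)=\Big(\frac{n^2-1}{12n},-\frac1n\Big),\qquad
(\rho_1,\rho_2)(L_{(n+1)/2})=\Big(\frac{n^2-1}{12n},-\frac4n\Big).
\]
The difference is $(0,3/n)$, which has order $n$ if $p\neq3$ and $n/3$ if $p=3$. The element $(n^2-1)/12n$ of $\R/\Z$ has order $n$ if $p\neq3$ and $3n$ if $p=3$. In both cases the two lens spaces generate a subgroup of order at least $n^2$, which must be $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:groups}]
Give $M$ the spin structure of the given $\GG_2$-structure.

In case (a) we have $\Omega_7^{\Spin}(B\pi)=0$, because $\Omega_k^{\Spin}=0$ for $k=5,6,7$ \cite{Milnor}. So we may take $M_0=\emptyset$ in Theorem \ref{thm:bordism}.

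In case (b) we use the transfer, as in \cite{KS}. The finite group $\Omega_7^{\Spin}(B\pi)$ is generated by the images of the groups $\Omega_7^{\Spin}(BP)$, where $P$ runs over the Sylow subgroups of $\pi$. By Lemma \ref{lem:lens} and finiteness, $[M,f]$ is represented by a disjoint union $M_0$ of lens spaces $S^7/\Z_n$ with $\Z_n\subset\mathrm{SU}(4)$. These have $T=\mathrm{Id}$ by Lemma \ref{lem:parallel}. They are nearly parallel, so their 4-forms are exact and \eqref{eq:standing} holds.

In case (c) we use the index map $\Omega_7^{\Spin}(B\pi)\to KO_7(C^*_r\pi)$. It vanishes on manifolds of positive scalar curvature \cite{Rosenberg}. When $\pi$ is free abelian it is injective, since it is then a direct sum of copies of the injective maps $\Omega_k^{\Spin}\to KO_k$ with $k\leq7$ (see \cite{RS}). Thus $[M,f]=0$, and again we may take $M_0=\emptyset$.
\end{proof}

\begin{remark}
Any finitely presented group is the fundamental group of the boundary of a domain in $\R^8$ of index at most 2. By Theorem \ref{thm:extension}, it is therefore the fundamental group of a closed 7-manifold with a $\kappa$-pinched $\GG_2$-structure for every $\kappa>\frac15$.
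\end{remark}

\section{An obstruction}\label{s:obstruction}

We finish by showing that sufficiently strong pinching does restrict the fundamental group. Pinching gives no pointwise bound on the Ricci curvature, because of the term $\curl T$ in \eqref{eq:Ric}, but this term can be integrated by parts.

\begin{lemma}\label{lem:curl}
Let $\alpha$ be a harmonic $1$-form on a closed manifold $M$ with a coclosed $\GG_2$-structure, and let $T_0$ be the trace-free part of $T$. Then
\[
\int_M\Big(\big((\tr T)T-T^2\big)(\alpha,\alpha)-\tfrac14|T_0|^2|\alpha|^2\Big)\leq0 .
\]
\end{lemma}

\begin{proof}
Since $\varphi$ is coclosed and $\nabla\alpha$ is symmetric, integration by parts gives
\[
\int_M(\curl T)(\alpha,\alpha)=-\int_M\alpha_a\varphi_{amn}T_{nb}\nabla_m\alpha_b .
\]
We may replace $T$ by $T_0$ on the right, again because $\nabla\alpha$ is symmetric. The endomorphism $\alpha_a\varphi_{amn}$ is the cross product with $\alpha$, which has operator norm $|\alpha|$. Hence
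\[
\Big|\int_M(\curl T)(\alpha,\alpha)\Big|\leq\int_M|\alpha||T_0||\nabla\alpha|\leq\int_M\Big(|\nabla\alpha|^2+\tfrac14|T_0|^2|\alpha|^2\Big).
\]
The result follows from \eqref{eq:Ric} and the Bochner formula $\int_M(|\nabla\alpha|^2+\Ric(\alpha,\alpha))=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:b1}]
Write $\tr T=7u$, so that $u>0$. The pinching condition says that $|T_0|^2=|T|^2-7u^2<u^2$. Each eigenvalue $\lambda$ of $T$ then satisfies $|\lambda-u|\leq\sqrt{6/7}\,|T_0|<\frac{13}{14}u$, so $\frac{1}{14}u<\lambda<2u$. It follows that
\[
\lambda(7u-\lambda)>\tfrac{5}{14}u^2>\tfrac14|T_0|^2 .
\]
Lemma \ref{lem:curl} now shows that every harmonic 1-form vanishes. The statement about $S^1\times S^6$ follows from Remark \ref{rmk:examples} and Lemma \ref{lem:convex}.
\end{proof}

\end{document}
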